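\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tP}{\tilde{P}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A virial proof of quantum incompleteness]{A virial proof of the equivalence of classical and quantum completeness on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of Taira's theorem that a symmetric operator of real principal type on the circle is essentially self-adjoint exactly when its Hamilton flow is complete. The failure of essential self-adjointness is deduced from one explicit commutator and the virial theorem, without solving any equation. The argument allows symmetric perturbations of any lower order.
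\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}

In this note, we compare two notions of completeness for a symmetric pseudodifferential operator $P$ with principal symbol $p$ on a closed manifold:
\begin{itemize}
\item \emph{classical completeness}: every integral curve of the Hamilton vector field $H_p$ exists for all time;
\item \emph{quantum completeness}: $P$ is essentially self-adjoint on smooth functions.
\end{itemize}
For Schr\"odinger operators on the half-line, the analogous notions often agree, but not always \cite[Appendix to X.1]{RS}. Colin de Verdi\`ere and Le Bihan \cite{CB} conjectured that they agree for second order differential operators on closed manifolds, if the subprincipal symbol is included in the Hamiltonian. On the circle $\tor=\re/2\pi\ze$, the following is known.
\begin{itemize}
\item The conjecture is proved in \cite{CB} when the leading coefficient has zeros of finite order. The proof analyzes the singular points of the ordinary differential equation.
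\item The note \cite{T2} contains four proofs that the particular operator $-\pa_x(\sin x\,\pa_x)$ is not essentially self-adjoint.
\item Taira \cite[Theorem 1.1]{T} proved the equivalence for pseudodifferential operators of real principal type, of any order and with long-range perturbations. He constructs $L^2$-eigenfunctions with non-real eigenvalues from a Lagrangian WKB state and an outgoing resolvent. The resolvent comes from Fredholm theory on Sobolev spaces of variable order.
\end{itemize}
To our knowledge, the last proof is the only one available in that generality. Our purpose is to replace it by an argument that needs only the basic symbol calculus, Rellich's theorem and the spectral theorem for compact operators.

\subsection{Results on classical and quantum completeness}

We prove the following form of \cite[Theorem 1.1]{T}. The terminology is recalled in Section \ref{secpdo}.

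\begin{thm}\label{main}
Let $m\geq0$, and let $P\in\Psi^m_{\mathrm{phg}}$ be symmetric on $C^\infty(\tor)\subset L^2(\tor,dx)$, with principal symbol $p$ of real principal type. Let $\kappa>0$, and let $V\in\Psi^{m-\kappa}$ be any symmetric operator. Then the following are equivalent:

\noindent$(i)$ $H_p$ is complete on $T^*\tor$.

\noindent$(ii)$ $P+V$ is essentially self-adjoint on $C^\infty(\tor)$.

\noindent$(iii)$ $m\leq1$, or $p$ is elliptic.
\end{thm}

\begin{rem}
Since $(i)$ and $(iii)$ do not involve $V$, condition $(ii)$ holds for one $V$ if and only if it holds for all of them. In \cite{T}, $V$ is polyhomogeneous and $\kappa>\frac12$. The extension to $\kappa>0$ is suggested, but not proved, in \cite[Remark 1.2]{T}.
\end{rem}

We prove $(i)\Leftrightarrow(iii)$, $(iii)\Rightarrow(ii)$ and $(ii)\Rightarrow(iii)$ in Subsections \ref{subflow}, \ref{subeasy} and \ref{subhard}. The first two are routine, and we argue essentially as in \cite{CB,T}. Only the proof of the third is new.

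The eigenfunctions of \cite[Proposition 6.3]{T} can be recovered afterwards, with no exceptional set of eigenvalues.

\begin{cor}\label{cor}
In the setting of Theorem \ref{main}, let $m>1$ and let $p$ be non-elliptic. Then for every $z\in\mathbb{C}$, the equation $(P+V-z)u=0$ has a distributional solution $u\in L^2\setminus\{0\}$.
\end{cor}

The proof is in Subsection \ref{subcor}. We do not discuss the spectral results \cite[Theorem 1.6]{T}.

\subsection{Idea of the proof of Theorem \ref{main}}

Suppose that $m>1$, that $p=a(x)\xi^m$ for $\xi\geq1$, and that $a$ has a zero. We write down a \emph{bounded} symbol
\[
b(x,\xi)=\beta(x)+a'(x)\jap{\xi}^{-\delta}
\]
such that $H_pb\geq c\,\xi^{2s}$ for $\xi\geq2$, with $c,s>0$. Its quantization $B$ satisfies
\[
(u,i[P+V,B]u)\geq c'\|u\|_{H^s}^2-C\|u\|^2
\]
for smooth $u$ with positive frequencies. Assume that $P+V$ is essentially self-adjoint. We compress it to the positive frequencies and use the inequality twice. First, it shows that the resolvent is compact, so there is an orthonormal basis of eigenfunctions. Second, the commutator has expectation zero in an eigenfunction, so this basis is bounded in $H^s$. This contradicts Rellich's theorem.

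\subsection{Relation to commutator methods}

The ingredients have well-known ancestors. The vanishing of a commutator on eigenfunctions is the virial theorem, as used in Mourre theory \cite{Mo}. Positive commutators with bounded operators belong to the Kato--Putnam theory \cite{K1}, and bounded escaping functions are a standard tool for smoothing estimates \cite{D}. The term $a'\jap{\xi}^{-\delta}$ is a commutant of the type used in radial point estimates (\cite{Me}, \cite[\S E.4]{DZ}). A similar use of $a'$ as a coefficient occurs in \cite{Ma}.

The closest precedent is \cite[\S8.2]{T}. There a commutant of small negative order gives a compact embedding of the maximal domain, and hence discreteness of the spectrum of self-adjoint extensions. The region $a\neq0$ is handled there by the elliptic estimate, which is not uniform in the eigenvalue. We handle that region by adding $\beta(x)$ to the commutant. The resulting bound is independent of the eigenvalue, and this uniformity is what rules out essential self-adjointness.

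\subsection{Notation}

The inner product $(\cdot,\cdot)$ of $L^2=L^2(\tor,dx)$ is linear in the second variable, and $\|\cdot\|$ is its norm. We fix a smooth even function $\jap{\xi}\geq1$ equal to $|\xi|$ for $|\xi|\geq2$, and put
\[
D=-i\pa_x,\qquad \Lambda=\jap{D},\qquad \|u\|_{H^s}=\|\Lambda^su\|.
\]
Functions of $x$ also denote multiplication operators. We write $H_q=\pa_\xi q\,\pa_x-\pa_xq\,\pa_\xi$. Symmetry of a pseudodifferential operator always refers to the domain $C^\infty=C^\infty(\tor)$.

\section{Pseudodifferential operators}\label{secpdo}

Let $S^k$ be the space of $q\in C^\infty(\tor\times\re)$ with $|\pa_x^j\pa_\xi^lq|\leq C_{jl}\jap{\xi}^{k-l}$ for all $j,l$. For $u=\sum_{n\in\ze}\hat u(n)e^{inx}$, set
\[
\Op(q)u=\sum_{n\in\ze}q(x,n)\hat u(n)e^{inx}.
\]
This is the usual operator $q(x,D)$ acting on periodic functions. The class $\Psi^k=\Op(S^k)$ agrees with the one defined by charts \cite{Mc}. We use the following standard facts \cite[\S18.1]{Ho}.

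\begin{lem}\label{calc}
Let $q\in S^k$, $q_1\in S^{k_1}$ and $q_2\in S^{k_2}$.

\noindent$(i)$ $\Op(q):H^{t+k}\to H^t$ is bounded for each $t$, uniformly for $q$ in bounded subsets of $S^k$.

\noindent$(ii)$ $\Op(q_1)\Op(q_2)$ has a symbol with expansion $\sum_j\frac1{j!}\pa_\xi^jq_1\,D_x^jq_2$. In particular,
\[
i[\Op(q_1),\Op(q_2)]-\Op(H_{q_1}q_2)\in\Psi^{k_1+k_2-2}.
\]
If $q_1,q_2$ range over bounded sets, the commutator has a symbol in a bounded subset of $S^{k_1+k_2-1}$.

\noindent$(iii)$ Suppose $|q|\geq c|\xi|^k$ for large $|\xi|$, with $c>0$. If $u\in L^2$ and $\Op(q)u\in L^2$, then $\|u\|_{H^k}\leq C(\|\Op(q)u\|+\|u\|)$.
\end{lem}

Concerning a polyhomogeneous operator $P\in\Psi^m_{\mathrm{phg}}$ and its principal symbol $p\in S^m$, we only need that $P-\Op(p)\in\Psi^{m-1}$ and
\begin{equation}\label{hom}
p(x,\xi)=a_\pm(x)|\xi|^m\quad\text{for}\quad\pm\xi\geq1,\qquad a_\pm\in C^\infty(\tor).
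\end{equation}

\begin{defn}
The symbol $p$ is of real principal type if it is real-valued and $dp\neq0$ on $\{p=0,\ |\xi|\geq1\}$. It is elliptic if $|p|\geq C_1|\xi|^m-C_2$ for some $C_1,C_2>0$.
\end{defn}

Let $\Pi$ be the orthogonal projection onto the closed span of $\{e^{inx}\}_{n\geq1}$. Then $\Pi=\Op(\chi)$, where $\chi(\xi)$ is smooth and equals $0$ for $\xi\leq0$ and $1$ for $\xi\geq1$. Since $\chi'$ has compact support, Lemma \ref{calc} $(ii)$ gives
\begin{equation}\label{proj}
[A,\Pi]\in\Psi^{-\infty}:=\bigcap_k\Psi^k\quad\text{for every pseudodifferential operator }A.
\end{equation}

\section{Two criteria concerning essential self-adjointness}

In this section, $\tP\in\Psi^m$ is an arbitrary symmetric operator. The domain of its adjoint is $D_{\max}=\{u\in L^2\mid\tP u\in L^2\}$.

\subsection{Regularity of the maximal domain}

The first criterion is the mollifier argument of Friedrichs \cite{F}.

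\begin{prop}\label{fried}
If $D_{\max}\subset H^{m-1}$, then $\tP$ is essentially self-adjoint on $C^\infty$.
\end{prop}

\begin{proof}
Take $\varphi\in C_c^\infty(\re)$ equal to $1$ near $0$, and put $J_\varepsilon=\varphi(\varepsilon D)$ for $0<\varepsilon\leq1$. The symbols $\varphi(\varepsilon\xi)$ are bounded in $S^0$, so the operators $[\tP,J_\varepsilon]:H^{m-1}\to L^2$ are uniformly bounded. As $\varepsilon\to0$ they tend to zero on $C^\infty$, hence on all of $H^{m-1}$. For $u\in D_{\max}$, the smooth functions $J_\varepsilon u$ therefore satisfy $J_\varepsilon u\to u$ and
\[
\tP J_\varepsilon u=J_\varepsilon\tP u+[\tP,J_\varepsilon]u\to\tP u\quad\text{in }L^2.
\]
Thus the closure of $\tP$ equals its adjoint.
\end{proof}

\subsection{A virial obstruction}

\begin{prop}\label{virial}
Suppose that there are a symmetric $B\in\Psi^0$ and constants $s,c,C>0$ such that
\begin{equation}\label{pos}
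(u,i[\tP,B]u)\geq c\|u\|_{H^s}^2-C\|u\|^2\quad\text{for all }u\in\Pi C^\infty.
\end{equation}
Then $\tP$ is not essentially self-adjoint on $C^\infty$.
\end{prop}

\begin{proof}
Let $T$ be the operator $\Pi\tP$ in the Hilbert space $\Pi L^2$, with domain $\Pi C^\infty$. By \eqref{proj}, the symmetric operator
\[
K=\Pi\tP(1-\Pi)+(1-\Pi)\tP\Pi
\]
is bounded on $L^2$. For $u\in\Pi C^\infty$ we have $\tP u=Tu+Ku$ and $(u,i[\tP,B]u)=2\Im(Bu,\tP u)$. Hence \eqref{pos} gives
\begin{equation}\label{key}
c\|u\|_{H^s}^2\leq2\Im(Bu,Tu)+C'\|u\|^2.
\end{equation}
Since $B$ is bounded, \eqref{key} shows that a sequence which is Cauchy in the graph norm of $T$ is Cauchy in $H^s$. So the domain of the closure $\overline T$ embeds continuously in $H^s$, and \eqref{key} holds on this domain with $\overline T$ in place of $T$.

Now assume that $\tP$ is essentially self-adjoint. Then so is its bounded perturbation $\tP-K$, which is the orthogonal direct sum of $T$ and an operator in $(1-\Pi)L^2$. Hence $\overline T$ is self-adjoint. Its resolvent is compact because $H^s\hookrightarrow L^2$ is compact. Thus $\Pi L^2$ has an orthonormal basis $\{u_j\}_{j=1}^\infty$ with $\overline Tu_j=\lambda_ju_j$ and $\lambda_j\in\re$. Since $B$ is symmetric,
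\[
\Im(Bu_j,\overline Tu_j)=\lambda_j\Im(Bu_j,u_j)=0,
\]
and \eqref{key} yields $c\|u_j\|_{H^s}^2\leq C'$ for all $j$. The orthonormal sequence $\{u_j\}$ then has a subsequence converging in $L^2$, which is impossible.
\end{proof}

\section{The symbol and its flow}

From now on, $P$, $p$, $V$ and $\kappa$ are as in Theorem \ref{main}, and $\tP=P+V$. Decreasing $\kappa$ if necessary, we assume $0<\kappa\leq1$, so that
\begin{equation}\label{lower}
\tP-\Op(p)\in\Psi^{m-\kappa}.
\end{equation}
By \eqref{hom}, the real principal type condition says that all zeros of $a_\pm$ are simple. For $m>0$, ellipticity says that $a_\pm$ have no zeros.

Conjugation by the unitary map $u(x)\mapsto u(-x)$ replaces $p(x,\xi)$ by $p(-x,-\xi)$ and preserves each of the conditions $(i)$--$(iii)$. So whenever $(iii)$ fails, we may and do assume that
\begin{equation}\label{bad}
m>1,\qquad a:=a_+\text{ has at least one zero, and all its zeros are simple.}
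\end{equation}

\subsection{Classical trajectories}\label{subflow}

\begin{proof}[Proof of Theorem \ref{main}, $(i)\Leftrightarrow(iii)$]
As $\tor$ is compact, a trajectory can cease to exist only if $|\xi(t)|$ becomes unbounded in finite time. If $m\leq1$, this is excluded by $|\dot\xi|=|\pa_xp|\leq C(1+|\xi|)$ and Gronwall's inequality. If $m>1$ and $p$ is elliptic, it is excluded because $p$ is conserved and has compact level sets.

Conversely, assume \eqref{bad} and let $a(x_0)=0$. Then
\[
x(t)=x_0,\qquad\xi(t)=\bigl(1+(m-1)a'(x_0)t\bigr)^{-1/(m-1)}
\]
solves Hamilton's equations between $t=0$ and $t_*=-1/((m-1)a'(x_0))$, and $\xi(t)\to\infty$ as $t\to t_*$.
\end{proof}

\subsection{A bounded escaping function}

\begin{lem}\label{escape}
Assume \eqref{bad} and let $\delta>0$. There are real-valued $\beta,f,g\in C^\infty(\tor)$ with $g^2+f>0$ on $\tor$, such that $b=\beta(x)+a'(x)\jap{\xi}^{-\delta}\in S^0$ satisfies
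\begin{equation}\label{Hpb}
H_pb=g(x)^2\xi^{m-1}+f(x)\xi^{m-1-\delta}\quad\text{for}\quad\xi\geq2.
\end{equation}
\end{lem}

\begin{proof}
For $\xi\geq2$ we have $H_p=ma\,\xi^{m-1}\pa_x-a'\xi^m\pa_\xi$. Hence, for any $\beta$,
\[
H_pb=ma\beta'\,\xi^{m-1}+f\,\xi^{m-1-\delta},\qquad f:=maa''+\delta(a')^2.
\]
Since $a$ has a simple zero, it takes both signs, and so $\int_\tor ae^{\tau a}dx\to\pm\infty$ as $\tau\to\pm\infty$. Fix $\tau\in\re$ for which this integral vanishes. For $M>0$, the functions
\[
\beta(x)=\frac{M^2}{m}\int_0^xa(y)e^{\tau a(y)}dy,\qquad g=Mae^{\tau a/2}
\]
are smooth and periodic, and $ma\beta'=g^2$. This gives \eqref{Hpb}. At each zero of $a$ we have $f=\delta(a')^2>0$. Thus $a$ does not vanish on the compact set $\{f\leq0\}$, and $g^2+f>0$ everywhere once $M$ is large.
\end{proof}

\section{Essential self-adjointness and the order of the operator}

\subsection{Proof of Theorem \ref{main} $(iii)\Rightarrow(ii)$}\label{subeasy}

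If $m\leq1$, then $D_{\max}\subset L^2\subset H^{m-1}$. If $m>1$ and $p$ is elliptic, then $D_{\max}\subset H^m$ by \eqref{lower} and Lemma \ref{calc} $(iii)$. In both cases Proposition \ref{fried} applies. \qed

\subsection{Proof of Theorem \ref{main} $(ii)\Rightarrow(iii)$}\label{subhard}

We assume \eqref{bad} and verify \eqref{pos}. By Proposition \ref{virial}, this shows that $(ii)$ fails. Fix
\[
0<\delta<\min(\kappa,m-1),\qquad s=\frac{m-1-\delta}{2},\qquad r=\frac{m-1-\kappa}{2},
\]
so that $s>0$ and $s>r$. With the functions of Lemma \ref{escape}, define
\[
B=\beta+\Lambda^{-\delta/2}a'\Lambda^{-\delta/2},\qquad
Q=g\,(\Lambda^{m-1}-\Lambda^{2s})\,g+\Lambda^s(g^2+f)\Lambda^s.
\]
The operator $B\in\Psi^0$ is symmetric, and $B-\Op(b)\in\Psi^{-1}$. Since $\Lambda\geq1$ and $2s<m-1$, the first term of $Q$ is non-negative. Therefore
\begin{equation}\label{Qpos}
(u,Qu)\geq c_0\|u\|_{H^s}^2\quad\text{for }u\in C^\infty,\qquad c_0:=\min_\tor\,(g^2+f)>0.
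\end{equation}

By Lemma \ref{calc} $(ii)$, \eqref{lower} and $\kappa\leq1$,
\begin{align*}
i[\tP,B]-\Op(H_pb)&\in\Psi^{m-1-\kappa}=\Psi^{2r},\\
Q-\Op\bigl(g^2\jap{\xi}^{m-1}+f\jap{\xi}^{2s}\bigr)&\in\Psi^{m-2}\subset\Psi^{2r}.
\end{align*}
The two symbols displayed here coincide for $\xi\geq2$ by \eqref{Hpb}, so their difference times $\chi$ has compact support. As $\Op(q)\Pi=\Op(q\chi)$ for every symbol $q$, we conclude that
\[
R:=(i[\tP,B]-Q)\Pi\in\Psi^{2r}.
\]
For $u\in\Pi C^\infty$, it follows from \eqref{Qpos} and Lemma \ref{calc} $(i)$ that
\[
(u,i[\tP,B]u)=(u,Qu)+(u,Ru)\geq c_0\|u\|_{H^s}^2-C_1\|u\|_{H^r}^2.
\]
Finally, $s>\max(r,0)$ gives a constant $C$ with $C_1\jap{n}^{2r}\leq\frac{c_0}{2}\jap{n}^{2s}+C$ for all $n\in\ze$. This proves \eqref{pos} with $c=c_0/2$, and completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}\label{subcor}

We may assume \eqref{bad}. Let $u\in C^\infty$. By \eqref{key} and \eqref{proj},
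\[
\|\Pi u\|_{H^s}\leq C(\|\tP u\|+\|u\|).
\]
The same bound holds for $(1-\Pi)u$. If $a_-$ has a zero, this follows by reflection, the constant Fourier mode being harmless. Otherwise, apply Lemma \ref{calc} $(iii)$ to the elliptic operator $\tP(1-\Pi)+\Lambda^m\Pi$ and the function $(1-\Pi)u$, and use \eqref{proj}. Hence the domain of the closure $A$ of $\tP$, with the graph norm, embeds compactly in $L^2$.

The operator $A-i$ is injective with closed range, so it is semi-Fredholm. A relatively compact perturbation of a semi-Fredholm operator is semi-Fredholm with the same index \cite[Theorem IV.5.26]{K2}. Thus all the operators $A-z$, $z\in\mathbb{C}$, have closed range and a common index $\nu\in[-\infty,0]$. If $\nu=0$, then $A\pm i$ would both be surjective and $A$ would be self-adjoint, contrary to Theorem \ref{main}. So $\nu<0$, and $\operatorname{Ker}(A^*-z)=\operatorname{Ran}(A-\bar z)^\perp\neq\{0\}$ for every $z$. \qed

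\end{document}
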